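\documentclass[11pt]{amsart}

\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{example*}{Example}
\newtheorem*{remark*}{Remark}

\def\R{\mathbb{R}}

\begin{document}

\title[No hinged motions]{There are no hinged motions in the $n$-body problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A motion of $n$ gravitating bodies in $\R^d$ is {\em hinged} if just one of the mutual distances changes with time. Moeckel proved that there are no such motions for $n=3$ or $n=4$, using Gr\"obner bases in the second case, and conjectured the same for larger $n$. We give a short proof, by hand and directly from Newton's equations, which covers all $n\ge3$, all positive masses and all dimensions $d$ at once.
\end{abstract}

\maketitle

\section{Introduction}
The simplest motions of the $n$-body problem are the {\em relative equilibria}, along which every mutual distance keeps its initial value. Their study by means of differential equations for the distances was begun by Lagrange \cite{Lag} for three bodies and carried over to $n$ bodies in $\R^d$ by Albouy and Chenciner \cite{AlbChen}. Moeckel \cite{Moe} asked whether a motion can fail to be rigid in the smallest possible way.

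\begin{definition}
A solution is {\em hinged} if exactly one of its mutual distances is a nonconstant function of time. The $n$-body problem is {\em unhinged} if it has no hinged solution.
\end{definition}

We will prove that the answer is no.

\begin{theorem*}
Let $n\ge3$ and $d\ge1$, and let the masses be positive. Then the $n$-body problem in $\R^d$ is unhinged. That is, a solution for which $\binom n2-1$ of the mutual distances are constant is a relative equilibrium.
\end{theorem*}

The cases $n=3,4$ form the main theorem of \cite{Moe}. The cases $n\ge5$ are conjectured there, and we know of no earlier proof of them. Moeckel's further conjecture, that a single constant distance forces a three-body motion to be rigid, is not addressed here.

The overall plan is taken from \cite{Moe}: differentiate the constant squared distances three times, and deduce a nontrivial polynomial equation for the remaining distance. The difficulty is that these derivatives also involve the velocities, through $\binom{n-1}{2}$ auxiliary unknowns in the Lagrange-Albouy-Chenciner equations. For $n=3$, Moeckel eliminates the one unknown with a $2\times2$ determinant. For $n=4$, his elimination gives three polynomials of degree nine, and a Gr\"obner basis computation followed by a case analysis is needed to find out when their $18$ coefficients can all vanish.

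The new step is to replace this elimination by one explicit weighted sum. If $r_{12}$ is the distance allowed to vary, we give the equation for the pair $i,j$ the weight $m_im_j(r_{ij}^{-3}-r_{12}^{-3})$. The sum splits into contributions from the triangles formed by the bodies, and in each of these the unwanted velocity terms cancel. What remains is a polynomial equation for $r_{12}$ with constant term $m_3+\dots+m_n$, so there are no exceptional cases.

Two ingredients are classical. The form (\ref{eq_rel}) of Newton's equations can be found in Broucke and Lass \cite{BroLas} for three bodies and in Drory \cite{Dro} for $n$ bodies. The device of subtracting a common number from all of the $r_{ij}^{-3}$ is familiar from the theory of central configurations; see for instance \cite{Alb}. No result from the literature is used without proof.

\section{The equations for the relative positions}
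Let $m_i>0$ and $X_i\in\R^d$ be the masses and positions, let $M=m_1+\dots+m_n$, and put
$$X_{ij}=X_i-X_j,\qquad r_{ij}=|X_{ij}|,\qquad S_{ij}=r_{ij}^{-3}.$$
We consider a collision-free solution, on some interval of time, of Newton's equations
$$\ddot X_i=\sum_{k\ne i}m_kS_{ki}X_{ki}.$$
For distinct indices $i,j,k$ define the vector
$$Z_{ijk}=S_{ij}X_{ij}+S_{jk}X_{jk}+S_{ki}X_{ki}.$$
It is invariant under cyclic permutations of the indices and changes sign under transpositions. Subtracting the equation for $X_j$ from the one for $X_i$ gives
\begin{equation}\label{eq_rel}
\begin{aligned}
\ddot X_{ij}&=-(m_i+m_j)S_{ij}X_{ij}+\sum_{k\ne i,j}m_k(S_{jk}X_{jk}+S_{ki}X_{ki})\\
&=-MS_{ij}X_{ij}+\sum_{k\ne i,j}m_kZ_{ijk}.
\end{aligned}
\end{equation}
The condition for a distance to be constant will involve the scalars
$$E_{ijk}=X_{ij}\cdot\dot Z_{ijk}+3\dot X_{ij}\cdot Z_{ijk}.$$
Note that $E_{jik}=E_{ijk}$, since both factors in each product change sign.

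\begin{lemma}\label{lemma_pair}
If $r_{ij}$ is constant, then $\sum_{k\ne i,j}m_kE_{ijk}=0$.
\end{lemma}
\begin{proof}
Differentiating $\frac12|X_{ij}|^2$ three times gives
$$X_{ij}\cdot\dddot X_{ij}+3\dot X_{ij}\cdot\ddot X_{ij}=0.$$
Substitute (\ref{eq_rel}). As $S_{ij}$ is constant, the term $-MS_{ij}X_{ij}$ contributes $-4MS_{ij}X_{ij}\cdot\dot X_{ij}$, which is zero. The other terms contribute $\sum_{k\ne i,j}m_kE_{ijk}$.
\end{proof}

Next we combine the three scalars belonging to one triangle. Let
\begin{equation}\label{eq_T}
T_{ijk}=2\frac{d}{dt}|Z_{ijk}|^2-3\bigl(\dot S_{ij}X_{ij}+\dot S_{jk}X_{jk}+\dot S_{ki}X_{ki}\bigr)\cdot Z_{ijk}.
\end{equation}

\begin{lemma}\label{lemma_triangle}
At every instant, and for every real number $\lambda$,
$$(S_{ij}-\lambda)E_{ijk}+(S_{jk}-\lambda)E_{jki}+(S_{ki}-\lambda)E_{kij}=T_{ijk}.$$
\end{lemma}
\begin{proof}
Write $Z=Z_{ijk}=Z_{jki}=Z_{kij}$, and let $\sum$ denote a sum over the three cyclic permutations of $i,j,k$. Since $\sum X_{ij}=0$ and $\sum\dot X_{ij}=0$, we have
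$$\sum(S_{ij}-\lambda)X_{ij}=Z,\qquad \sum(S_{ij}-\lambda)\dot X_{ij}=\dot Z-\sum\dot S_{ij}X_{ij}.$$
So the left side of the identity is $Z\cdot\dot Z+3\bigl(\dot Z-\sum\dot S_{ij}X_{ij}\bigr)\cdot Z=T_{ijk}$.
\end{proof}

The point is that $T_{ijk}$ depends only on the lengths of the sides of the triangle and their rates of change. Indeed, all inner products of the sides are given by the law of cosines,
\begin{equation}\label{eq_cos}
2X_{ij}\cdot X_{jk}=r_{ki}^2-r_{ij}^2-r_{jk}^2.
\end{equation}

\section{The $n$-Body Problem is Unhinged}
We now prove the theorem. Suppose that every mutual distance other than $r=r_{12}$ is constant. For every pair $i<j$,
$$m_im_j(S_{ij}-S_{12})\sum_{k\ne i,j}m_kE_{ijk}=0.$$
This is trivial for the pair $1,2$ and follows from Lemma~\ref{lemma_pair} for the others. Add these equations and collect the three terms belonging to each triangle. By the symmetry $E_{jik}=E_{ijk}$ and Lemma~\ref{lemma_triangle} with $\lambda=S_{12}$, the result is
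\begin{equation}\label{eq_sum}
\sum_{i<j<k}m_im_jm_kT_{ijk}=0.
\end{equation}

A triangle which does not contain both of the bodies $1$ and $2$ has sides of constant length. Then $S_{ij},S_{jk},S_{ki}$ are constant, so is $|Z_{ijk}|^2$ by (\ref{eq_cos}), and therefore $T_{ijk}=0$.

For a triangle $1,2,k$, write $Z_{12k}=r^{-3}X_{12}+Y$, where $Y=S_{2k}X_{2k}+S_{k1}X_{k1}$. Since $r_{1k}$ and $r_{2k}$ are constant, (\ref{eq_cos}) shows that $X_{12}\cdot Y=P(r)$ and $|Y|^2=Q(r)$ for certain polynomials $P,Q$ with constant coefficients, depending on $k$. Hence
$$|Z_{12k}|^2=r^{-4}+2r^{-3}P+Q,\qquad X_{12}\cdot Z_{12k}=r^{-1}+P.$$
Also $\dot S_{12}=-3r^{-4}\dot r$ and $\dot S_{2k}=\dot S_{k1}=0$, so (\ref{eq_T}) becomes
$$
\begin{aligned}
T_{12k}&=2\dot r\,(-4r^{-5}-6r^{-4}P+2r^{-3}P'+Q')+9\dot r\,r^{-4}(r^{-1}+P)\\
&=\dot r\,r^{-5}p_k(r),
\end{aligned}
$$
where
$$p_k(r)=1-3rP+4r^2P'+2r^5Q'$$
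is a polynomial with constant term $1$.

Equation (\ref{eq_sum}) now reads
$$m_1m_2\,r^{-5}\,\dot r\,p(r)=0,\qquad p=m_3p_3+\dots+m_np_n.$$
The polynomial $p$ has only finitely many roots, because $p(0)=m_3+\dots+m_n>0$. If $\dot r$ were nonzero at some instant, then at nearby times $r$ would sweep out an interval consisting of roots of $p$. Thus $\dot r=0$ at all times, and the solution is a relative equilibrium. \qed

\begin{example*}
The proof does not need the other coefficients of $p_k$, but they allow a comparison with \cite{Moe}. From (\ref{eq_cos}),
$$
\begin{aligned}
P&=-\tfrac12(S_{1k}+S_{2k})r^2-\tfrac12(S_{1k}-S_{2k})(r_{1k}^2-r_{2k}^2),\\
Q&=S_{1k}S_{2k}r^2+\text{constant},
\end{aligned}
$$
and so
$$p_k=1+\tfrac32(S_{1k}-S_{2k})(r_{1k}^2-r_{2k}^2)\,r-\tfrac52(S_{1k}+S_{2k})\,r^3+4S_{1k}S_{2k}\,r^6.$$
Up to relabeling and a nonzero factor, this is the $2\times2$ determinant of Moeckel's three-body argument. So the constraint for $n$ bodies is a positive combination of three-body constraints. When all of the constant distances equal $1$, every $p_k$ is $(1-r^3)(1-4r^3)$. For $n=4$ this is the degenerate case which needs separate treatment in \cite{Moe}, and the second factor gives the value $r^{-3}=4$ found there.
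\end{example*}

\begin{remark*}
The theorem remains true if Newton's law is replaced by the power law $S_{ij}=r_{ij}^{-\kappa}$ with any $\kappa>0$. Nothing changes until the computation of $T_{12k}$, which now gives $T_{12k}=\dot r f_k(r)$ with
$$f_k(r)=(4-\kappa)r^{1-2\kappa}-\kappa r^{-\kappa-1}P+4r^{-\kappa}P'+2Q'.$$
By the formulas for $P$ and $Q$ above, $f_k(r)/r\to4S_{1k}S_{2k}>0$ as $r\to\infty$. So the analytic function $m_3f_3+\dots+m_nf_n$ on $(0,\infty)$ cannot vanish on an interval, and again $r$ is constant.
\end{remark*}

\begin{thebibliography}{9}

\bibitem{Alb} A. Albouy, {\em Mutual distances in celestial mechanics}, lectures at Nankai University, Tianjin, 2004.

\bibitem{AlbChen} A. Albouy and A. Chenciner, {\em Le probl\`eme des $n$ corps et les distances mutuelles}, Invent. Math. {\bf 131} (1998), 151--184.

\bibitem{BroLas} R. Broucke and H. Lass, {\em A note on relative motion in the general three-body problem}, Celestial Mech. {\bf 8} (1973), 5--10.

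\bibitem{Dro} A. Drory, {\em Pair space in classical mechanics. I. The three-body problem; II. $N$-body central configurations}, arXiv:2410.14737 and arXiv:2410.14736 (2024).

\bibitem{Lag} J.-L. Lagrange, {\em Essai sur le probl\`eme des trois corps} (1772), in {\OE}uvres, vol.~6.

\bibitem{Moe} R. Moeckel, {\em Partially rigid motions in the $n$-body problem}, arXiv:2407.17812 (2024).

\end{thebibliography}

\end{document}
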